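# Error-Free Byzantine Agreement on Long Messages by One Double Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Byzantine agreement (BA), $n$ processors must settle on a common $\ell$-bit message although up to $t$ of them behave arbitrarily. Chen's protocol COOL solves this problem without error or cryptography for $n\ge 3t+1$, using $O(t)$ rounds and $O(\max\{n\ell,\,nt\log t\})$ bits. The hard part of its analysis is to show that at most one honest message survives the protocol's checks. Earlier proofs first reduce the survivors to two messages and then eliminate one by a separate argument. We replace both stages by one double count. It proves a fact about arbitrary codes: if distinct codewords agree in at most $d$ positions, then at most one codeword agrees in more than $3d$ positions with the coordinate-wise strict majority of a family of codewords. This gives a short proof of Chen's theorem for the unchanged protocol, and of its extension to Byzantine broadcast.

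## I. Introduction

Byzantine agreement was introduced by Pease, Shostak and Lamport [1]. Its single-sender version is Byzantine broadcast (BB) [2]. Protocols for either problem are compared by their *resilience*, *round complexity* and *communication complexity*.

For long messages, Fitzi and Hirt [5] reached $O(n\ell)$ bits with a small probability of error. Error-free protocols followed, including one with $O(n\ell+n^4\sqrt{\ell}+n^6)$ bits [6] and one with $O(n\ell+n^3)$ bits [7]. Chen's COOL [8] lowered the cost to $O(\max\{n\ell,nt\log t\})$ bits.

In COOL, each pair of processors compares two symbols of their encoded messages, and processors with too little support drop out. Correctness rests on *uniqueness*: all honest processors that remain hold the same message.

Chen derives uniqueness from seven lemmas [8, Lemmas 7–13], which include an extremal graph problem and a case analysis. OciorCOOL [9] removes one check from the protocol and builds on those lemmas. The work closest to ours, and the simplest earlier proof we know of, is by Abraham, Asharov and Chandramouli [10]. They prove consistency of a variant of COOL by elementary counting in under two pages, while also saving a round and 40% of the communication. Their argument, whose outline we report from memory, keeps the two stages shown in Table I. Short lists of candidate messages also appear in the asynchronous protocols of [11], [12].

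**Table I. Proofs of uniqueness.**

| Proof | Checks needed | Route |
|---|---|---|
| Chen [8] | 3 | bound group sizes; at most two messages survive; eliminate one |
| Chen [9] | 2 | at most two messages survive, by [8]; eliminate one |
| Abraham et al. [10] | 2 | at most two messages survive; eliminate one |
| This paper | 2 | one double count |

Our proof does not bound the number of messages that pass the first check. It does not group the processors by message or estimate how many hold any one message. The idea is as follows. A processor passes the first check only if most honest codewords contain its own symbol. If two messages passed the second check, we could collect such symbols, half from one codeword and half from the other. On average, an honest codeword would contain more than half of this collection. But the distance of the code prevents any codeword from containing more than half.

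This argument (Lemma 3) and its application (Lemma 4) are our contribution. The protocol, the recovery argument in its last phase, and the reductions for small $t$ and for BB are Chen's. We include them with proofs so that the paper is complete. As in [8], one-bit agreement and the classical lower bounds are cited. No lemma of [8]–[12] is used.

Section II gives the model and Section III the results. Section IV describes the code, Section V the protocol, and Section VI the analysis. Section VII treats BB. We write $[1:n]=\{1,\dots,n\}$, and $\log$ means $\log_2$.

## II. System models

There are $n$ processors with known indices. They communicate in synchronous rounds over reliable pairwise channels. Processor $i$ starts with an $\ell$-bit message $w_i$. An adversary with unlimited computing power and full knowledge of the system controls at most $t$ processors, and the others are *honest*. We take $\ell\ge1$ and $t\ge1$, since for $t=0$ one processor can simply send its message to all. Communication complexity counts the bits sent by honest processors.

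A BA protocol must satisfy three conditions.

- *Termination:* each honest processor outputs a message or the default value $\phi$, and stops.
- *Consistency:* the honest outputs are equal.
- *Validity:* if every honest processor starts with $w$, then the honest output is $w$.

In BB only a designated leader has an input, and validity requires that the input of an honest leader be the honest output.

A protocol is *error free* if these conditions hold in every execution. It is *signature free* if it uses no cryptography. It is *information-theoretic secure* if it withstands the unbounded adversary above.

We use the following published result.

**One-bit consensus [13], [14].** *For $n\ge3t+1$ there is a deterministic, error-free, signature-free BA protocol with inputs and outputs in $\{0,1\}$ that uses $O(t)$ rounds and $O(nt)$ bits.*

## III. Main results

**Theorem 1 (BA problem; Chen [8]).** *For all $n\ge 3t+1$ and all $\ell$, COOL is a deterministic, error-free, signature-free, information-theoretic-secure BA protocol for $\ell$-bit messages. It uses $O(t)$ rounds and $O(\max\{n\ell,nt\log t\})$ bits.*

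**Theorem 2 (BB problem; Chen [8]).** *With one additional round, COOL solves BB with the same guarantees.*

The lower bounds against which [8] measures these results are $n\ge3t+1$ [1], [2], $t+1$ rounds [3], and $\Omega(\max\{n\ell,nt\})$ bits [4], [5]. Thus the resilience is optimal, the round complexity is asymptotically optimal, and the communication is asymptotically optimal when $\ell\ge t\log t$. For $\ell=n^{\alpha+o(1)}$ and $t=n^{\delta+o(1)}$, the optimal communication exponent is $\max\{1+\alpha,1+\delta\}$.

*Remark 1.* As noted in [17], the bound of [5] for BA is $\Omega(t\ell)$, which is $\Omega(n\ell)$ when $t=\Theta(n)$. For deterministic error-free protocols, the standard fooling-set argument gives $\Omega(n\ell)$ for every $t$, under the usual convention that silence and timing carry no uncounted information. Consider the fault-free execution in which all inputs equal $w$. If the traffic at Processor $i$ were the same for $w$ and for $w'\ne w$, then giving $w'$ to $i$ and $w$ to the others would violate consistency. So this traffic determines $w$, and its average length over $w$ is $\Omega(\ell)$. Summing over $i$ counts each bit twice and gives the bound.

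## IV. Coding for BA: the code and the issue

### A. Error correction codes

COOL uses the parameters
$$
k=\lfloor t/5\rfloor+1,\qquad c=\left\lceil \frac{\max\{\ell,\ (t/5+1)\log(n+1)\}}{k}\right\rceil .
$$
Put $d=k-1$. We have $kc\ge\ell$ and $2^c>n$.

Fix distinct elements $\alpha_1,\dots,\alpha_n$ of $GF(2^c)$. Pad a message with zeros and read it as $k$ field elements. Let $f$ be the polynomial of degree at most $d$ that takes these values at $\alpha_1,\dots,\alpha_k$. The Reed–Solomon *codeword* [15] of the message is $(f(\alpha_1),\dots,f(\alpha_n))$. Distinct messages have distinct codewords. The only other facts needed for correctness are that
$$
\text{distinct codewords agree in at most } d \text{ positions, and } 3d\le t. \tag{1}
$$

To *decode* a word is to find a codeword that differs from it in at most $t$ positions and return the corresponding message. Two such codewords would agree in at least $n-2t>d$ positions, so there is at most one.

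### B. The issue with short symbols

If processors compared whole messages, as in the reduction of Turpin and Coan [16], uniqueness would follow because two majorities of the honest processors intersect. That comparison costs $\Theta(n^2\ell)$ bits. With symbols, two majorities still intersect, but possibly in just one position, and different codewords may agree there. Lemma 3 is the substitute for this intersection argument.

## V. COOL: the coded Byzantine agreement protocol

We restate the protocol of [8] in set notation. Let $y^{(i)}=(y^{(i)}_1,\dots,y^{(i)}_n)$ be the codeword of $w_i$. Processor $i$ keeps a success indicator $s_i$, a set $\mathcal L_i$ of processors that match it, and a set $\mathcal S_i$ of processors that it believes to be successful.

Processors also send messages to themselves. A required message that is missing or malformed is read as all zeros. Ties are broken in a fixed way, and a failed decoding returns $\phi$. The steps below are those of Processor $i$.

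### A. Phase 1: exchange symbols

1. Send $(y^{(i)}_j,y^{(i)}_i)$ to each $j\in[1:n]$.
2. Let $\mathcal L_i$ be the set of $j$ from which the pair $(y^{(i)}_i,y^{(i)}_j)$ arrived. Set $s_i=1$ if $|\mathcal L_i|\ge n-t$, and $s_i=0$ otherwise.
3. Send $s_i$ to all. Let $\mathcal S_i$ be the set of processors that reported $1$.

### B. Phase 2: check again

1. If $s_i=1$ and $|\mathcal L_i\cap\mathcal S_i|<n-t$, set $s_i=0$ and announce this to all.
2. Remove from $\mathcal S_i$ every processor that made such an announcement.

### C. Phase 3: check once more and vote

1. Repeat the two steps of Phase 2.
2. Run one-bit consensus, voting $1$ if $|\mathcal S_i|\ge2t+1$ and $0$ otherwise.
3. If the result is $0$, output $\phi$ and stop.

### D. Phase 4: recover the message

If $s_i=1$, output $w_i$ and stop. Otherwise proceed as follows.

1. Let $z_i$ be the most frequent first entry among the Phase 1 pairs received from $\mathcal S_i$. Send $z_i$ to every $j\notin\mathcal S_i$.
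2. Form a word of length $n$. For $j\in\mathcal S_i$, its $j$th symbol is the second entry of the Phase 1 pair from $j$. For $j\notin\mathcal S_i$, it is the symbol $z_j$ just received.
3. Decode this word, output the result, and stop.

### E. The case of small $t$

When $n=O(t)$, all processors run the four phases. Otherwise only the first $n'=3t+1$ do so, with $n'$ in place of $n$. Each member $j$ of this committee then sends every non-member the $j$th symbol of the codeword of its output, or a flag if its output is $\phi$. A non-member outputs $\phi$ if it receives more than $t$ flags. Otherwise it decodes the $n'$ symbols, reading flags as zeros, and outputs the result.

### F. Provable performance of COOL

COOL is deterministic and uses no cryptography, and our analysis places no limit on the adversary's computation. Theorem 1 therefore follows from the next two lemmas.

**Lemma 1.** *COOL uses $O(t)$ rounds and $O(\max\{n\ell,nt\log t\})$ bits.*

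*Proof.* Apart from one-bit consensus, the four phases take five rounds. In them, each processor sends each other processor at most three symbols and three bits. Since $k>t/5$, we have $c=O(\ell/t+\log n)$. For $n=O(t)$, the total including one-bit consensus is
$$
O(n^2c+nt)=O(n\ell+nt\log(t+1)).
$$
With a committee, symbols have $c'=O(\ell/t+\log(t+1))$ bits. The four phases cost $O(t^2c')$ bits and the extra round costs $O(ntc')$ bits, which gives the same bound. As $\ell,t\ge1$, this bound is $O(\max\{n\ell,nt\log t\})$. ∎

**Lemma 2.** *For $n\ge3t+1$, every execution of COOL satisfies termination, consistency and validity.*

The proof is given in Section VI.

## VI. Analysis of termination, consistency and validity

### A. Groups in the network

Fix an execution of the four phases, and let $\mathcal H$ be the set of honest processors. Then $|\mathcal H|\ge2t+1$, and a set of at least $n-t$ processors omits at most $t$ members of $\mathcal H$. Hence
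$$
\text{any } n-t \text{ processors include more than half of } \mathcal H, \text{ and so at least } t+1 \text{ of its members.} \tag{2}
$$

Let $\mathcal A_p$ be the set of honest $i$ with $s_i=1$ at the end of Phase $p$. Thus $\mathcal A_1\supseteq\mathcal A_2\supseteq\mathcal A_3$. Honest processors report their indicators to everyone, so for $p=1,2,3$,
$$
\mathcal S_i\cap\mathcal H=\mathcal A_p\quad\text{at the end of Phase } p,\text{ for every } i\in\mathcal H. \tag{3}
$$

### B. Lemma 3 and its proof

Identify a codeword $x$ with its set of *points* $\{(j,x_j):j\in[1:n]\}$. By (1), distinct codewords share at most $d$ points. Call a point *popular* if it belongs to $y^{(i)}$ for more than half of the indices $i\in\mathcal H$.

**Lemma 3.** *At most one codeword contains more than $3d$ popular points.*

*Proof.* Suppose that two distinct codewords $x,x'$ do. They share at most $d$ points, so we can choose $2d+1$ popular points in $x\setminus x'$ and $2d+1$ popular points in $x'\setminus x$. Let $P$ be the set of these $4d+2$ points.

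No codeword contains more than half of $P$. Indeed, $x$ and $x'$ each contain exactly half. Any other codeword contains at most $d$ points of $x$ and at most $d$ points of $x'$.

But every point of $P$ is popular, so
$$
\sum_{i\in\mathcal H}|y^{(i)}\cap P|\;>\;|P|\cdot\frac{|\mathcal H|}{2}.
$$
Hence some $y^{(i)}$ contains more than half of $P$, a contradiction. ∎

### C. Lemma 4 and its proof

**Lemma 4 (uniqueness).** *All processors in $\mathcal A_2$ have the same initial message.*

*Proof.* If $j\in\mathcal A_1$, then the point $(j,y^{(j)}_j)$ is popular. This is because every honest $i\in\mathcal L_j$ has $y^{(i)}_j=y^{(j)}_j$, and $\mathcal L_j$ includes more than half of $\mathcal H$ by (2).

If $i\in\mathcal A_2$, then $\mathcal L_i$ includes at least $t+1$ members $j$ of $\mathcal A_1$, by the Phase 2 check, (2) and (3). Each of them has $y^{(i)}_j=y^{(j)}_j$. So $y^{(i)}$ contains at least $t+1>3d$ popular points. By Lemma 3, this codeword is the same for all $i\in\mathcal A_2$. ∎

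### D. Proof of Lemma 2

First suppose that all $n$ processors run the four phases.

*Termination.* The protocol consists of at most five rounds and one run of one-bit consensus, and it always ends with an output.

*Validity.* Suppose that all honest processors start with $w$. Then $\mathcal H\subseteq\mathcal L_i$ for every honest $i$. Since $|\mathcal H|\ge n-t$, we obtain $\mathcal A_1=\mathcal H$, and then $\mathcal A_2=\mathcal A_3=\mathcal H$ by (3). All honest processors vote $1$, the consensus is $1$, and they all output $w$.

*Consistency.* If the consensus is $0$, all honest processors output $\phi$. Suppose that it is $1$. Then some honest processor voted $1$, so $|\mathcal A_3|\ge t+1$ by (3). By Lemma 4, the members of $\mathcal A_3$ hold a common message $w$, and they output it. Let $x$ be its codeword.

Consider any $i\in\mathcal H\setminus\mathcal A_3$. The set $\mathcal S_i$ consists of $\mathcal A_3$ and at most $t$ dishonest processors. Every member of $\mathcal A_3$ sent $i$ the first entry $x_i$. Hence $z_i=x_i$.

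Now consider position $j\in\mathcal H$ of the word formed by such an $i$.

- If $j\in\mathcal A_3$, then $j\in\mathcal S_i$, and the symbol is $y^{(j)}_j=x_j$.
- If $j\notin\mathcal A_3$, then $i\notin\mathcal S_j$ and $j\notin\mathcal S_i$. So $j$ sends $z_j=x_j$ to $i$, and $i$ uses it.

The word therefore differs from $x$ in at most $t$ positions, and $i$ outputs $w$.

*The case of small $t$.* The committee has $3t+1$ members, of whom at most $t$ are dishonest, so the three conditions hold within it. If its output is $\phi$, every honest non-member receives at least $2t+1$ flags and outputs $\phi$. If its output is a message $w$, every honest non-member receives at most $t$ flags and at least $n'-t$ correct symbols, and so outputs $w$. The three conditions thus hold for all $n$ processors. ∎

This completes the proof of Theorem 1.

*Remark 2.* Uniqueness already holds after Phase 2, and (1) asks only that $3d\le t$. The same proof therefore works when Step 1 of Phase 3 is deleted and the parameters are $k=\lfloor t/3\rfloor+1$ and $c=\lceil\max\{\ell/k,\log(n+1)\}\rceil$. These savings in rounds and communication are known [9], [10], and the shorter proof retains both.

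## VII. The extension to the Byzantine broadcast problem

*Proof of Theorem 2.* The leader sends its message to every processor. The processors then run COOL with the received messages as inputs. Termination and consistency follow from Theorem 1. If the leader is honest, all honest inputs equal its message, so validity of BA gives validity of BB. The extra cost is one round and at most $n\ell$ bits. ∎

## VIII. Conclusion

The first check of COOL certifies that a processor's own point is popular. The second certifies that its codeword contains more than $3d$ popular points. One double count shows that only one codeword can have this property. Together with one-bit consensus and unique decoding, this proves Chen's theorems for BA and BB.
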